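\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title{How much dilution can a 2D topological magnon insulator sustain?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the honeycomb ferromagnet with exchange anisotropy $\Delta$, a second-neighbor Dzyaloshinskii--Moriya coupling of relative strength $d$, and a fraction $p$ of randomly removed spins. The evidence for a topological phase at $p>0$ has so far been numerical. We prove that this phase exists in the thermodynamic limit and bound its extent for small $d$. Let $r$ be the smallest number of vacancies that binds a zero mode at the Dirac point. If $p\le d^{\alpha}$ with $\alpha>2/r$, there is an energy window of width $8d$ in which, apart from a vanishing fraction of energies, the spectral projector is localized and has Chern number $C=1$. For the electronic Haldane model $r=1$. For Heisenberg exchange $r=2$: a single vacancy is not resonant, but a divacancy carries an exact zero mode. The magnon phase thus survives up to $p=d^{1+o(1)}$, far beyond one vacancy per correlation area, $p\sim d^2$. A weak easy-axis anisotropy gives $r\ge3$. For all but countably many $\Delta$ we find $r=\infty$, and the critical dilution then exceeds every power of the gap.
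\end{abstract}

\maketitle

\section{Introduction}

Spin waves in an insulating magnet can form bands with nonzero Chern number. The simplest example is the honeycomb ferromagnet with a second-neighbor Dzyaloshinskii--Moriya (DM) interaction~\cite{Owerre}, whose magnons realize the Haldane model~\cite{Haldane}. Neutron scattering has revealed gaps attributed to this mechanism in CrI$_3$, CrSiTe$_3$ and CrGeTe$_3$~\cite{neutrons}. The DM coupling is a small fraction $d$ of the exchange, so the gap is small and the correlation length $\xi\sim1/d$ is large. It is then natural to ask how many missing spins such a phase tolerates.

Oliveira, Ant\~ao, Castro and Peres~\cite{OACP} studied this question numerically for Heisenberg exchange and $d=0.1$. They found $C=1$ up to a dilution $p_1^*\approx15\%$, with localized states filling the clean gap, and a trivial phase above about $23\%$. More recent work concerns electrons. Ding and Queiroz~\cite{DQ} trace the loss of the Chern phase to the overlap of states bound to individual vacancies, and Ref.~\cite{OFLS} maps the diluted Haldane model by finite-size scaling. If every vacancy bound an in-gap state of size $\xi$, the overlap picture would place the transition near $p\sim\xi^{-2}\sim d^2$.

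On the rigorous side, the Chern number is quantized whenever the spectral projector is localized~\cite{BES,AG}. Panati, Rojas-Molina and Rossi~\cite{PRR} proved its stability in disordered Chern insulators, assuming either an open spectral gap or a H\"older continuous random potential. Vacancies provide neither. The localization theorems for two-valued potentials in Ref.~\cite{Bernoulli} concern the bottom of the spectrum.

In this article we prove that the diluted magnet has a topological phase, and that for small $d$ it extends to dilutions much larger than $d^2$. A missing spin differs from a missing orbital because it also lowers the exchange field on its neighbors. This moves the vacancy resonance away from the Dirac point, and our bound is then set by the smallest \emph{cluster} of vacancies that is still resonant. We determine or bound the size of that cluster analytically.

Section~\ref{sec:model} defines the model and collects the tools. Section~\ref{sec:results} states and proves the results. Their scope is examined in Sec.~\ref{sec:disc}, and Sec.~\ref{sec:concl} concludes. Two appendices contain a scattering estimate and the multiscale analysis.

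\section{Model and Methods}\label{sec:model}

\subsection{Magnon model}

\subsubsection{Diluted magnons}

Each site of the honeycomb lattice belongs to the vacancy set $V$ independently with probability $p$. The other sites carry spins $S$, with
\begin{equation}
\mathcal H=-J\sum_{\langle xy\rangle}\big(S^1_xS^1_y+S^2_xS^2_y+\Delta S^3_xS^3_y\big)+D\sum_{\langle\langle xy\rangle\rangle}\nu_{xy}(\mathbf S_x\times\mathbf S_y)^3-B\sum_xS^3_x .
\label{eq:spin}
\end{equation}
Here $J,D>0$, $d=D/J$, and $\nu_{xy}=\pm1$ are the Haldane signs. The total $S^3$ is conserved, so the states with one spin deviation form an invariant subspace. In units of $JS$, and with energies measured from $3\Delta JS+B$, the one-magnon Hamiltonian is exactly
\begin{equation}
H_V=h_V+dK_V,\qquad (h_V\psi)(x)=-\sum_{y\sim x,\;y\notin V}\psi(y)-\Delta\,n(x)\psi(x)\quad(x\notin V).
\label{eq:H}
\end{equation}
The number of vacant nearest neighbors of $x$ is $n(x)$, and $K_V(x,y)=-i\nu_{xy}$ for occupied second neighbors. To work in a fixed Hilbert space we keep the vacant sites as decoupled levels, $(h_V\psi)(v)=\psi(v)$ for $v\in V$. The model of Ref.~\cite{OACP} is $\Delta=1$, and the diluted electronic Haldane model is $\Delta=0$.

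We label unit cells by $\mathbb Z^2$, write $|x-y|$ for the maximum-norm distance between cells, and put $\Lambda_L(x)=\{y:|y-x|\le L\}$ and $\Lambda_L=\Lambda_L(0)$. Then $H_V$ has range one. The indicator of a set $Z$ is $1_Z$. Constants $c$ may change from line to line and do not depend on $d$ or $p$.

\subsubsection{Clean case}

For $V=\emptyset$ we have $h_0=-A$, where $A$ is the adjacency matrix. The bands of $H_0=h_0+dK_0$ are $\pm(|f(k)|^2+d^2m(k)^2)^{1/2}$, with $f(k)=1+e^{ik_1}+e^{ik_2}$. The function $|f|$ is comparable to the distance from $k$ to the Dirac momenta $\pm q$, and $\max|m|=|m(\pm q)|=3\sqrt3$. For small $d$ the gap is therefore $|E|<(3\sqrt3-o(1))d$. The lower band has Chern number $1$ in a suitable orientation~\cite{Haldane}. The conical dispersion gives
\begin{equation}
\|(h_0-i\eta)^{-1}\delta_x\|^2\le c\log(2/\eta),\qquad 0<\eta\le1 .
\label{eq:log}
\end{equation}
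This also holds on a torus of side $N\ge1/\eta$.

Since $1/|f|$ is integrable, $(A+i\eta)^{-1}(x,y)$ converges uniformly as $\eta\to0$ to a kernel $g(x,y)$. This kernel is real and symmetric, connects opposite sublattices only, tends to zero at infinity, and satisfies $Ag=1$. Place $x$ at the origin and label the opposite sublattice by integer triples with $m_1+m_2+m_3=1$, so that the neighbors of $x$ are the unit vectors. By symmetry we may assume $m_3\ge1$. One contour integration gives the formula familiar from the dimer model~\cite{Kenyon},
\begin{equation}
g(x,y)=\frac1{2\pi}\int_{2\pi/3}^{4\pi/3}e^{im_2\varphi}(-1-e^{i\varphi})^{m_3-1}d\varphi .
\end{equation}
Hence $|g|\le1/3$ everywhere, and $g=1/3$ on nearest neighbors.

\subsection{Methods}

\subsubsection{Chern number}

Let $P=P_E$ be the projector on $H_V\le E$, and let $\Theta_j$ be the indicator of $\{x_j>0\}$. We use the switch-function formula~\cite{EGS}
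\begin{equation}
C(E)=2\pi i\sum_{x,y,z}P(x,y)P(y,z)P(z,x)\,\omega(x,y,z),\qquad
\omega=\sum_{\rm cyclic}\Theta_1(x)\,[\Theta_2(y)-\Theta_2(z)].
\label{eq:chern}
\end{equation}
The weight $\omega$ vanishes unless the triple has points on both sides of each axis. In that case two of its points are at distance at least $\max(|x|,|y|,|z|)$.

Suppose that $\EE|P(x,y)|=O(|x-y|^{-10})$. Then the sum converges absolutely almost surely. Moving an axis by one cell changes $\Theta_1$, say, by the indicator of a line. The three resulting terms converge separately and vanish because $P^2=P$. By ergodicity, $C(E)$ is thus almost surely equal to its mean. The mean is $2\pi i$ times the trace per cell of $P[[P,x_1],[P,x_2]]$, which is an integer whenever $\sum_y|x-y|^2\EE|P(x,y)|^2<\infty$~\cite{BES}. Finite clusters contribute zero to Eq.~\eqref{eq:chern}, so it does not matter whether they are kept.

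\subsubsection{Resonant clusters}

A finite set $V$ is \emph{resonant} if $h_V\psi=0$ has a nonzero solution that tends to zero at infinity. We write $r(\Delta)$ for the smallest size of a resonant set, and $r(\Delta)=\infty$ if there is none.

Write $h_V=-A+U_V$, where $U_V$ is supported on the set $V^+$ of vacancies and their neighbors. A decaying solution of $A\psi=0$ vanishes, because its Fourier transform is supported at $\pm q$. Consequently, a decaying $\psi$ solves $h_V\psi=0$ exactly when $\psi=gU_V\psi$, and
\begin{equation}
V\text{ is resonant}\iff\det{}_{V^+}(1-gU_V)=0 .
\label{eq:det}
\end{equation}

\subsubsection{Locality and concentration}

Put $\lambda=\log(1/d)$, and call a quantity \emph{negligible} if it is $O(d^j)$ for every $j$. Following Ref.~\cite{EKYY}, we write $X\prec Y$ if, for all $a,j>0$, the probability of $X>d^{-a}Y$ is at most $d^j$ for small $d$, uniformly in $p$. Powers of $\lambda$ are absorbed by this notation. Below, $X$ is always bounded by a power of $1/d$, so that $X\prec Y$ is equivalent to the same bound on every $L^j$ norm of $X$. We need three standard facts.

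(F1) For $d\le\eta\le1$ and $\ell\ge\lambda^2/\eta$, the resolvent $(h_V-E-i\eta)^{-1}$ differs negligibly in norm from a polynomial in $h_V$ of degree at most $\ell$, by Chebyshev approximation. The polynomial does not depend on $V$. The resulting operator has range $\ell$, and its row $x$ depends only on $V\cap\Lambda_{\ell+1}(x)$.

(F2) Let $T$ have range $\ell$, and divide the lattice into blocks $b$ with sides between $\ell$ and $2\ell$. Then $\|T\|\le c\max_b\|1_bT\|$. Moreover, $\|[T,\phi]\|\le c\ell\,\mathrm{Lip}(\phi)\|T\|$ for any function $\phi$ of position. Both bounds follow by splitting $T$ into a bounded number of block diagonals.

(F3) For independent centered matrices $Y_b$ of dimension $n_*$, symmetrization and the matrix Khintchine inequality~\cite{Tropp} give
\begin{equation}
\EE\Big\|\sum_bY_b\Big\|^j\le\big[c\,(j+\log n_*)\big]^{j/2}\,
\EE\max\Big\{\Big\|\sum_bY_bY_b^*\Big\|,\Big\|\sum_bY_b^*Y_b\Big\|\Big\}^{j/2}.
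\end{equation}

\section{Results}\label{sec:results}

\subsection{Topological phase diagram}

\begin{theorem}\label{thm:main}
Fix a real $\Delta$, a finite integer $1\le r\le r(\Delta)$, an exponent $\alpha>2/r$ and $M\ge10$. There is $d_0>0$ such that the following holds for $0<d<d_0$ and $0\le p\le d^\alpha$. There are a nonrandom energy $E_p$ and a nonrandom set $\mathcal E_p\subset[E_p-4d,E_p+4d]$, of measure at least $8d-d^M$, such that for every $E\in\mathcal E_p$
\begin{equation}
\EE|P_E(x,y)|\le c_d\,(1+|x-y|)^{-M}\qquad\text{and}\qquad C(E)=1\ \text{ almost surely},
\label{eq:main}
\end{equation}
with $c_d<\infty$. The energy $E_p$ tends to zero as $d\to0$.
\end{theorem}

\begin{theorem}\label{thm:r}
(a) $r(0)=1$. (b) $r(\Delta)\ge2$ for $\Delta\ne0$, and $r(1)=2$. (c) $r(\Delta)\ge3$ for $1<\Delta<\sqrt{3/2}$. (d) $r(\Delta)=\infty$ for all but countably many $\Delta$.
\end{theorem}

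Together these give lower bounds on the dilution $p_1^*$ up to which the topological phase persists. For every $a>0$ and all sufficiently small $d$:
\begin{center}
\begin{tabular}{lcc}
\hline\hline
model & $r(\Delta)$ & lower bound on $p_1^*$\\
\hline
electrons, $\Delta=0$ & $1$ & $d^{\,2+a}$\\
Heisenberg magnet, $\Delta=1$ & $2$ & $d^{\,1+a}$\\
easy axis, $1<\Delta<\sqrt{3/2}$ & $\ge3$ & $d^{\,2/3+a}$\\
all but countably many $\Delta$ & $\infty$ & $d^{\,a}$\\
\hline\hline
\end{tabular}
\end{center}
In the last three rows the number of vacancies per correlation area, $p/d^2$, is allowed to diverge.

We first prove Theorem~\ref{thm:r}. Theorem~\ref{thm:main} is then obtained from a gap on a finite torus, a localization estimate, and a continuity argument in $p$.

\subsection{Resonances at the Dirac point}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Let $\psi$ be a decaying solution of $h_V\psi=0$, and put $s=A\psi$. Then $\psi=0$ on $V$, and
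\begin{equation}
\psi=gs,\qquad s(x)=-\Delta\,n(x)\psi(x)\quad(x\notin V),\qquad s(v)=\sum_{y\sim v}\psi(y)\quad(v\in V).
\label{eq:source}
\end{equation}
In particular, if $\psi$ vanishes on all neighbors of vacancies, then $s=0$ and $\psi=0$.

(a) For $\Delta=0$ and $V=\{v\}$, the function $g(\cdot,v)$ is a solution. This is the vacancy mode of graphene~\cite{Pereira}.

(b) Denote the sublattices by $\mathcal A$ and $\mathcal B$. The symmetry of $g$ gives $\sum_{\mathcal A}\bar s\psi=\sum_{\mathcal B}\bar\psi s$. For real $\Delta\neq0$ this reads
\[
\sum_{\mathcal A}n|\psi|^2=\sum_{\mathcal B}n|\psi|^2 .
\]
If $V$ lies in one sublattice, one side is zero, and hence $\psi=0$. In particular a single vacancy is not resonant.

Now let $\Delta=1$, and let $V=\{v,v'\}$ be a nearest-neighbor pair. Consider
\begin{equation}
\psi=3g(\cdot,v)+3g(\cdot,v')-\delta_v-\delta_{v'} .
\label{eq:divacancy}
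\end{equation}
It vanishes on $V$ and equals $1$ on the four occupied neighbors. At every occupied site, $A\psi=-n=-n\psi$. So the divacancy is resonant.

(c) By the proof of (b), it suffices to treat $V=\{v,v'\}$ with $v\in\mathcal A$ and $v'\in\mathcal B$. Let $x_i$ be the occupied neighbors of $v'$, and $y_j$ those of $v$. By Eq.~\eqref{eq:source}, the conditions $\psi(v)=\psi(v')=0$ are
\[
3g(v,v')\,s(v')=\Delta\,s(v),\qquad 3g(v,v')\,s(v)=\Delta\,s(v').
\]
Since $|3g|\le1<\Delta$, we get $s(v)=s(v')=0$. The vectors $u=(\psi(x_i))$ and $u'=(\psi(y_j))$ then satisfy $u=-\Delta Qu'$ and $u'=-\Delta Q^Tu$, where $Q_{ij}=g(x_i,y_j)$.

For each $i$, the three numbers $g(x_i,y)$ with $y\sim v$ lie in $[-1/3,1/3]$ and sum to zero. Their squares therefore sum to at most $2/9$. Thus $\|Q\|^2\le2/3$, and $u=u'=0$ when $\Delta^2<3/2$.

(d) The determinant in Eq.~\eqref{eq:det} is a polynomial in $\Delta$, and Eqs.~\eqref{eq:det} and \eqref{eq:source} remain valid for complex $\Delta$. The number $\langle gs,s\rangle=-\Delta\sum n|\psi|^2$ is real, so at $\Delta=i$ every solution vanishes. Each polynomial is therefore nonzero and has finitely many roots. There are only countably many finite sets $V$.
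\end{proof}

Appendix~\ref{app:scatt} turns the absence of resonances into a bound that is uniform in the positions of the vacancies.

\begin{lemma}\label{lem:scatt}
For $r$ as in Theorem~\ref{thm:main}, all sufficiently small $\eta>0$ and all $V$ with fewer than $r$ points,
\[
\|(h_V-i\eta)^{-1}-(h_0-i\eta)^{-1}\|\le c\log(1/\eta).
\]
\end{lemma}

\subsection{Spectral and localization properties}

\subsubsection{Spectral properties}

On the infinite lattice, the clean gap is filled for every $0<p<1$. Indeed, arbitrarily large copies of a half-plane geometry occur almost surely, and its edge states fill the gap~\cite{ElbauGraf}. A typical sample slightly larger than the correlation length behaves differently. Set
\[
\gamma=\min\{1/2,(\alpha-2/r)/4\},\qquad\varepsilon=d^\gamma,\qquad L_0=\lceil d^{-1-\gamma}\rceil,\qquad N=12L_0 .
\]
Let $H^\tor$ be the operator \eqref{eq:H} on the torus of $N\times N$ cells, built from the vacancies in a fundamental domain centered at the origin.

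\begin{proposition}\label{prop:gap}
There is a continuous function $p\mapsto E_p$, with $E_0=0$ and $|E_p|\prec\varepsilon^2$, such that $H^\tor$ has no spectrum in $[E_p-5d,E_p+5d]$ with probability $1-o(1)$ as $d\to0$, uniformly in $p\le d^\alpha$.
\end{proposition}

The proof makes rigorous, over a power-law range of energies, the known marginality of short-range disorder at a Dirac point~\cite{marginal}. We lower the imaginary part of the energy in steps, as in the local laws of random matrix theory~\cite{EKYY}, and retune the real part at each step. Random-matrix methods were applied to the weakly disordered Anderson model in Ref.~\cite{BDH}.

\begin{proof}
All operators in this proof act on the torus.

\emph{Step 1: thinning.} Let $\rho=\lambda^3/\varepsilon$. Retain a vacancy only if the Euclidean disk of radius $\rho$ around it contains fewer than $r$ of the original vacancies. The probability that any vacancy is discarded is at most
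\[
cN^2p^r\rho^{2r-2}\le c\lambda^{6r}d^{\,r\alpha-2-2\gamma r}=o(1).
\]
It is thus enough to treat the thinned set, which we again call $V$. Its law has all the lattice symmetries and has dependence range $2\rho$. Every set of diameter at most $\rho$ contains fewer than $r$ of its points.

Define
\[
R(E,\eta)=\eta\,(h_V-E-i\eta)^{-1},\qquad R_0(\eta)=\eta\,(h_0-i\eta)^{-1}.
\]
Both have norm at most one. We shall prove
\begin{equation}
\|R(E,\eta)-R_0(\eta)\|\prec\varepsilon
\label{eq:ind}
\end{equation}
for a sequence of values of $\eta$ decreasing from $\varepsilon$ to $d$, with a nonrandom $E$ at each step.

Start with $E=0$ and $\eta=\varepsilon$, and apply (F1) with $\ell=\lambda^2/\varepsilon$. The rows belonging to one block see fewer than $r$ vacancies. Lemma~\ref{lem:scatt} and (F2) then bound the left side of Eq.~\eqref{eq:ind} by $c\varepsilon\lambda$.

\emph{Step 2: retuning the energy.} Assume Eq.~\eqref{eq:ind} at some $\eta\in[d,\varepsilon]$, and write
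\[
X=R-R_0=T+W,\qquad T=\EE X .
\]
Then $\|T\|\prec\varepsilon$ and $\|W\|\prec\varepsilon$, and $T$ commutes with all lattice symmetries.

The kernel of $h_0$ is spanned by four Bloch waves, labeled by valley and sublattice. Translations distinguish the valleys. The threefold rotation about a hexagon center distinguishes the sublattices within a valley. Reflections and inversion permute the four waves transitively. Hence $T$ acts on $\ker h_0$ as a number $\tau$, while $R_0$ acts there as $i$.

Take the expectation of $R-R^*=2iR^*R$ in a unit vector $\phi\in\ker h_0$. This gives
\[
1+\operatorname{Im}\tau=|i+\tau|^2+\EE\|W\phi\|^2,\qquad\text{so that}\qquad|\operatorname{Im}\tau|\prec\varepsilon^2 .
\]
Put $e=\operatorname{Re}\tau$ and replace $E$ by $E+\eta e$. Then $R$ becomes
\[
R(1-eR)^{-1}=R+eR^2+O(e^2).
\]
Equation~\eqref{eq:ind} is preserved. Since $R_0^2=-1$ on $\ker h_0$, the new value of $\tau$ satisfies $|\tau|\prec\varepsilon^2$. From now on $X$, $T$ and $W$ refer to the new energy.

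Apply (F1) with $\ell=\lambda^3/\eta$, and the commutator bound in (F2) with a plane wave of momentum $k\mp q$. For the $2\times2$ symbol of $T$ we obtain, uniformly in $k$,
\begin{equation}
\|T(k)\|\prec\varepsilon^2+\varepsilon\min\{1,|f(k)|/\eta\}.
\label{eq:symbol}
\end{equation}

\emph{Step 3: lowering $\eta$.} Let $\sqrt\varepsilon\le\theta\le1$ with $\theta\eta\ge d$. Put $\beta=1-\theta$, $G=(h_0-i\theta\eta)^{-1}$ and
\[
F=(1+i\beta R_0)^{-1}=1-i\beta\eta G,\qquad F_V=(1+i\beta R)^{-1}.
\]
By the spectral theorem, $\|F\|,\|F_V\|\le1/\theta$. We have $R(E,\theta\eta)=\theta RF_V$ and $F_V-F=-i\beta FXF_V$. This gives the exact identity
\begin{equation}
R(E,\theta\eta)-R_0(\theta\eta)=\theta FXF_V=\theta FTF+\theta FWF-i\beta\theta\,FXFXF_V .
\label{eq:step}
\end{equation}
The last term has norm at most $\|X\|^2/\theta^2\prec\varepsilon$.

For the first term, note that $\|F(k)\|^2=(|f|^2+\eta^2)/(|f|^2+\theta^2\eta^2)$. The part $\varepsilon^2$ of Eq.~\eqref{eq:symbol} contributes at most $\varepsilon^2/\theta\le\varepsilon$. The other part contributes at most $2\theta\varepsilon$ where $|f|\ge\eta$. Where $|f|\le\eta$, it contributes at most
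\[
\varepsilon\,\frac{2\theta\eta|f|}{|f|^2+\theta^2\eta^2}\le\varepsilon .
\]
Thus $\|\theta FTF\|\prec\varepsilon$.

For the second term, $\|\theta(F-1)\|\le1$ implies
\[
\|\theta FWF\|\le3\|W\|+\theta\eta^2\|GWG\|.
\]
By (F1) we may replace $W$, with negligible error, by a centered operator $\widehat W$ of range $\ell=\lambda^3/\eta\ge\rho$. Put $Y_b=G1_b\widehat W1_{b^+}G$, where $b^+$ is the $\ell$-neighborhood of the block $b$. The blocks can be split into a bounded number of classes such that, within each class, the $Y_b$ are independent and the $b^+$ are disjoint.

Bounding by the Hilbert--Schmidt norm and using Eq.~\eqref{eq:log}, we have
\[
\|G1_{b^+}\|^2=\|1_{b^+}G\|^2\le c\ell^2\lambda\prec\eta^{-2}.
\]
Within a class, therefore,
\[
\Big\|\sum_bY_bY_b^*\Big\|,\ \Big\|\sum_bY_b^*Y_b\Big\|\le\|\widehat W\|^2\,\|G\|^2\max_b\|G1_{b^+}\|^2\prec\frac{\varepsilon^2}{\theta^2\eta^4}.
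\]
Now (F3) gives $\|GWG\|\prec\varepsilon/(\theta\eta^2)$. All three terms of Eq.~\eqref{eq:step} are $\prec\varepsilon$, so Eq.~\eqref{eq:ind} holds at $\theta\eta$.

Choose $\theta=(d/\varepsilon)^{1/I}$ with $I=\lceil2/\gamma\rceil$. After $I$ repetitions of Steps 2 and 3 we reach $\eta=d$. Since $I$ does not depend on $d$, Eq.~\eqref{eq:ind} holds there. Call the final energy $E_p$. Each shift $\eta e$ is $\prec\varepsilon^2$ and vanishes at $p=0$. It is continuous in $p$ because it is an average over finitely many configurations.

\emph{Step 4: the DM term.} Write $R=R(E_p,d)$, $R_0=R_0(d)$, and
\[
\mathcal R=d\,(H_V-E_p-id)^{-1},\qquad\mathcal R_0=d\,(H_0-id)^{-1}.
\]
The resolvent identities $\mathcal R=R(1-K_V\mathcal R)$ and $\mathcal R_0=(1-\mathcal R_0K_0)R_0$ give
\begin{equation}
\mathcal R-\mathcal R_0=(1-\mathcal R_0K_0)\big[(R-R_0)(1-K_V\mathcal R)-R_0(K_V-K_0)\mathcal R\big].
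\end{equation}
The operator $K_V-K_0$ is supported on the set $Z$ of vacancies and their second neighbors. This set has a bounded number of points in each block of side $O(\lambda^2/\varepsilon)$. Since $d^2/(h_0^2+d^2)\le\varepsilon^2/(h_0^2+\varepsilon^2)$, facts (F1) and (F2) and Eq.~\eqref{eq:log} yield
\[
\|R_0(d)1_Z\|\le\|1_ZR_0(\varepsilon)\|\prec\varepsilon .
\]
Hence $\|\mathcal R-\mathcal R_0\|\prec\varepsilon$. The clean gap gives $\|\mathcal R_0\|\le28^{-1/2}+o(1)$. Therefore $\|\mathcal R\|<26^{-1/2}$ except with negligible probability. This says that the spectrum is farther than $5d$ from $E_p$.
\end{proof}

\subsubsection{Localization properties}

On the infinite lattice the discarded clusters are present and may create states in the window. Appendix~\ref{app:msa} shows that they do not spoil the decay of the projector at most energies. Put $L_k=20^kL_0$.

\begin{proposition}\label{prop:loc}
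There is a set $\mathcal E_p\subset[E_p-4d,E_p+4d]$, of measure at least $8d-d^M$, such that for $E\in\mathcal E_p$ and $k\ge0$ the event
\[
\mathcal G_k:\qquad|P_E(x,y)|\le cL_k^{-M}\quad\text{for all }x,y\in\Lambda_{60L_k}\text{ with }|x-y|>3L_k
\]
has probability at least $1-\zeta\,20^{-kM}$. Here $\zeta\to0$ as $d\to0$, uniformly in $p\le d^\alpha$ and $E\in\mathcal E_p$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:loc}, translation invariance and $|P(x,y)|\le1$ give the decay in Eq.~\eqref{eq:main}. So $C(E)$ is a nonrandom integer, and it remains to identify it.

The event $\bigcap_k\mathcal G_k$ has probability $1-o(1)$. On it, the triples in Eq.~\eqref{eq:chern} with $3L_k<\max(|x|,|y|,|z|)\le3L_{k+1}$ contribute at most $cL_k^{6-M}$. Up to $o(1)$, the sum may therefore be restricted to $\Lambda_{3L_0}$.

Fix smooth nonincreasing functions $\chi_-$ and $\chi_+$ that drop from $1$ to $0$ on $[-5,-4]$ and on $[4,5]$, respectively. Put $\Phi_\pm=\chi_\pm((H_V-E_p)/d)$, and define $\Phi^\tor_\pm$ in the same way from $H^\tor$. Since $dL_0\ge d^{-\gamma}$, Jackson's approximation theorem allows us to replace these functions, with negligible error, by polynomials of degree $L_0$. Hence the entries of $\Phi_\pm$ and $\Phi_\pm^\tor$ in $\Lambda_{3L_0}$ differ negligibly.

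On the event of Proposition~\ref{prop:gap} we have $\Phi_+^\tor=\Phi_-^\tor$. Also $0\le P_E-\Phi_-\le\Phi_+-\Phi_-$. By the Cauchy--Schwarz inequality, $P_E(x,y)-\Phi^\tor_-(x,y)$ is then negligible for $x,y\in\Lambda_{3L_0}$.

Let $\sigma_p(V)$ be the sum \eqref{eq:chern} restricted to $\Lambda_{3L_0}$, with $P$ replaced by $\Phi_-^\tor$. For small $d$ we have shown that
\begin{equation}
\mathbb P_p\big(|\sigma_p(V)-C(E)|\le1/4\big)\ge3/4\qquad\text{for all }p\le d^\alpha,\ E\in\mathcal E_p .
\label{eq:marker}
\end{equation}
As $\sigma_p$ does not involve $E$, the integer $C(E)$ takes a single value $C_p$ on $\mathcal E_p$.

At fixed $d$, $\sigma_p(V)$ depends on finitely many sites and is continuous in $p$. The law of those sites is also continuous in $p$. For $p'$ close to $p$, some configuration thus satisfies the inequality in Eq.~\eqref{eq:marker} for both $p$ and $p'$, and has $|\sigma_p-\sigma_{p'}|<1/2$. Hence $C_{p'}=C_p$. It follows that $C_p$ is constant on $[0,d^\alpha]$ and equals the clean value $1$.
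\end{proof}

\subsubsection{Spin-wave stability}

Reference~\cite{OACP} observed negative magnon energies at $B=0$ and noted that a field removes them. The required field can be found exactly. For $\Delta\ge1$, any $S$ and any $0<p<1$, the polarized state is almost surely a ground state of Eq.~\eqref{eq:spin} if and only if
\begin{equation}
B\ge3\sqrt3\,DS .
\end{equation}
For sufficiency, observe that the polarized state minimizes each exchange bond. Since $\|K_V\|\le3\sqrt3$ and $S^-S^+\le2S(S-S^3)$, the DM term obeys
\[
\frac D2\sum_{x,y}K_V(x,y)S_x^-S_y^+\ge-3\sqrt3\,DS\sum_x(S-S_x^3).
\]
For necessity, there are almost surely arbitrarily large regions in which one sublattice is full and the other empty. Exchange is absent there, and magnon energies come arbitrarily close to $B-3\sqrt3DS$. The field does not enter Eq.~\eqref{eq:H}, so above this threshold Theorem~\ref{thm:main} describes exact excitations of the ground state.

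\section{Discussion}\label{sec:disc}

The exponent $2/r$ has a simple origin. Resonant clusters have density of order $p^r$, and they are rare on the scale $\xi$ when $p^r\xi^2\ll1$. The main content of Theorem~\ref{thm:main} is that all smaller clusters are harmless, although they are strong scatterers and there may be many of them in an area $\xi^2$. To leading order they only move the Dirac energy to $E_p$. Lattice symmetry prevents them from generating an average mass that could compete with the DM gap.

An on-site impurity potential produces a magnon resonance that approaches the Dirac point as the potential grows~\cite{FBB}. Theorem~\ref{thm:r} shows that removing a spin is not equivalent to this limit. It also singles out isotropic exchange, through the mode \eqref{eq:divacancy}. Exchange anisotropy removes that mode. A field or a uniform single-ion anisotropy only shifts the one-magnon spectrum and leaves it in place. We conjecture that the exponents $2$ for electrons and $1$ for the Heisenberg magnet are sharp, but we have proved only the lower bounds.

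The results have three further limitations. First, $d_0$ is not explicit and depends on $\Delta$, $\alpha$ and $M$. The theorem therefore does not certify the value $p_1^*\approx15\%$ at $d=0.1$. Second, localization is proved in the sense of Eq.~\eqref{eq:main}, which suffices for quantization, and a set of energies of measure at most $d^M$ is left out. The window follows $E_p$, which need not be the middle of the spectrum used in Ref.~\cite{OACP}. Third, we make no claim about the trivial phase or the bands of extended states reported there.

\section{Conclusions}\label{sec:concl}

We have proved that the site-diluted honeycomb ferromagnet with DM interaction has a phase with $C=1$ in the thermodynamic limit, although its spectrum has no gap. For small $d$ this phase extends at least to $p=d^{2/r+o(1)}$, where $r$ is the size of the smallest vacancy cluster that is resonant at the Dirac point. This gives $p_1^*\ge d^{1+o(1)}$ for Heisenberg exchange and $p_1^*\ge d^{o(1)}$ for generic exchange anisotropy. Both bounds lie far above the density $d^2$ at which single-vacancy bound states would overlap. Whether divacancies really destroy the Heisenberg phase near $p\sim d$ remains open.

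\appendix

\section{Scattering by a few vacancies}\label{app:scatt}

We prove Lemma~\ref{lem:scatt}. Let $G_0=(h_0-i\eta)^{-1}$, and let $G^+$ be its restriction to $V^+$. Then
\[
(h_V-i\eta)^{-1}-G_0=-G_01_{V^+}\,U_V(1+G^+U_V)^{-1}\,1_{V^+}G_0 .
\]
The set $V^+$ has fewer than $4r$ points. By Eq.~\eqref{eq:log}, it suffices to bound $(1+G^+U_V)^{-1}$ uniformly.

Suppose this fails along a sequence $\eta_j\to0$, $V_j$. After passing to a subsequence, $V_j$ is a union of translates of fixed finite sets whose mutual distances tend to infinity. The kernel of $G_0$ converges uniformly to $-g$, and $g$ vanishes at infinity. So $1+G^+U_{V_j}$ converges to the direct sum of the matrices $1-gU_{V'}$, where $V'$ runs over these fixed sets. Each $V'$ has fewer than $r$ points, so each summand is invertible by Eq.~\eqref{eq:det}. The inverses therefore remain bounded, a contradiction.\hfill$\square$

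\section{Multiscale analysis}\label{app:msa}

We prove Proposition~\ref{prop:loc}. The scheme is that of Fr\"ohlich and Spencer, with a fixed ratio between scales as in the work of Germinet and Klein~\cite{MSA}. In place of a Wegner estimate we use the familiar device of averaging over the energy. Put $w=5M+2$, and write $\|\psi\|_\Lambda=\|1_\Lambda\psi\|$.

\emph{Choice of energies.} Let $\mu_x$ be the spectral measure of $H_V$ at $\delta_x$. Let $\nu_k$ be the expectation of the sum of the following measures: the eigenvalue counting measures of the restrictions of $H_V$ to $\Lambda_{20L_k}$ and to $\Lambda_{35L_k}$, and $\mu_x$ for the two sites of one cell. Its total mass is at most $cL_k^2$.

Put $I_k(E)=[E-L_k^{-w},E+L_k^{-w}]$. Define $\mathcal E_p$ as the set of $E\in[E_p-4d,E_p+4d]$ for which
\begin{equation}
\nu_k(I_k(E))\le L_k^{-4M}\qquad\text{for all }k\ge0 .
\label{eq:wegner}
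\end{equation}
Since $\int\nu_k(I_k(E))\,dE\le cL_k^{2-w}$, the excluded set has measure at most $c\sum_kL_k^{-M}\le d^M$. Fix $E\in\mathcal E_p$.

\emph{Good boxes.} Call a cell $u$ \emph{$L$-good} if, for every $z\in E+i\mathbb R$ and every $\psi$ with $(H_V-z)\psi=0$ on $\Lambda_{2L}(u)$,
\begin{equation}
\|\psi\|_{\Lambda_L(u)}\le L^{-w-1}\|\psi\|_{\Lambda_{3L}(u)} .
\label{eq:good}
\end{equation}
This event depends only on $V\cap\Lambda_{2L+1}(u)$. Let $\pi_k$ be the probability that a given cell is not $L_k$-good.

Suppose the event of Proposition~\ref{prop:gap} holds, and let $\psi$ solve the equation on $\Lambda_{2L_0}$. The vector $(H^\tor-z)1_{\Lambda_{2L_0}}\psi$ has norm at most $c\|\psi\|_{\Lambda_{3L_0}}$ and is supported at distance at least $L_0-1$ from $\Lambda_{L_0}$. The distance from $z$ to the spectrum of $H^\tor$ is at least $d$. The Combes--Thomas bound~\cite{CT} then gives Eq.~\eqref{eq:good} with a factor $cd^{-1}e^{-dL_0/c}$, which is negligible. Hence $\pi_0=o(1)$.

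\emph{Induction.} Let $L=L_k$. For $a=20$ and $a=35$, consider the shell of grid points $u\in L\mathbb Z^2$ with $\big||u|-aL\big|\le2L$. The two shells involve disjoint sets of sites, so the probability that both contain a point that is not $L$-good is at most $c\pi_k^2$. By Eq.~\eqref{eq:wegner}, the probability that the restriction of $H_V$ to $\Lambda_{20L}$ or $\Lambda_{35L}$ has an eigenvalue in $I_k(E)$ is at most $L^{-4M}$.

Outside these two events, choose $a$ whose shell is entirely good, and let $\psi$ solve the equation on $\Lambda_{40L}$. For a grid point with $|u|=aL$, the box $\Lambda_{3L}(u)$ is covered by nine boxes $\Lambda_L(u')$ with $u'$ in the shell. Two applications of Eq.~\eqref{eq:good} give
\[
\|\psi\|_{\Lambda_L(u)}\le9L^{-2w-2}\|\psi\|_{\Lambda_{60L}} .
\]
A bounded number of these boxes covers the outer boundary of $\Lambda_{aL}$. The resolvent of the restriction to $\Lambda_{aL}$ has norm at most $L^w$ at $z$. Therefore, for small $d$,
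\[
\|\psi\|_{\Lambda_{20L}}\le cL^{-w-2}\|\psi\|_{\Lambda_{60L}}\le(20L)^{-w-1}\|\psi\|_{\Lambda_{60L}} .
\]
So the origin is $L_{k+1}$-good, and $\pi_{k+1}\le c\pi_k^2+L_k^{-4M}$.

Put $\zeta_0=\max\{\pi_0,\,2(20/L_0)^{4M}\}$, which is $o(1)$. Once $c\zeta_0\le20^{-4M}/2$, induction gives $\pi_k\le\zeta_0\,20^{-4Mk}$.

\emph{Decay of the projector.} Again let $L=L_k$. Consider the event that every grid point in $\Lambda_{60L}$ is $L$-good and that $\mu_x(I_k(E))\le L^{-2M}$ for all $x\in\Lambda_{60L}$. By Eq.~\eqref{eq:wegner} and Markov's inequality, it fails with probability at most
\[
c\pi_k+cL^{2-2M}\le\zeta\,20^{-kM},\qquad\zeta=o(1).
\]
On this event take $x,y\in\Lambda_{60L}$ with $|x-y|>3L$, and a grid point $u\in\Lambda_{60L}$ within distance $L$ of $x$. The vector $(H_V-E-i\eta)^{-1}\delta_y$ solves the homogeneous equation on $\Lambda_{2L}(u)$. Hence
\[
|(H_V-E-i\eta)^{-1}(x,y)|\le L^{-w-1}/|\eta| .
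\]
Define
\[
\varsigma(t)=\frac1\pi\int_{L^{-2w}\le|\eta|\le L^{2w}}\frac{d\eta}{t-i\eta}.
\]
Then $|\varsigma(H_V-E)(x,y)|\le cL^{-w-1}\log L$. Moreover $|\varsigma|\le1$, and $|\varsigma(t)-\operatorname{sgn}t|\le cL^{-w}$ for $L^{-w}\le|t|\le\|H_V-E\|$. The spectral theorem gives
\[
\big\|\big(1-2P_E-\varsigma(H_V-E)\big)\delta_x\big\|\le cL^{-w}+2\,\mu_x(I_k(E))^{1/2}\le cL^{-M}.
\]
Thus $|P_E(x,y)|\le cL^{-M}$, which is the event $\mathcal G_k$.\hfill$\square$

\end{document}
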